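\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}_M}

\begin{document}

\title{Depth-resolved Bragg pulse spectroscopy for a paraxial fluid of light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that short Bragg pulses can resolve the inside of a paraxial fluid of light.
When the camera is focused at a distance $d>L$ behind a medium of length $L$, the positions of the contrast minima determine the interaction at every depth.
This holds for any interaction strength and any linear absorption, with no calibration of the contrast.
We prove that the inversion is Lipschitz stable, that the condition $d>L$ cannot be relaxed, and that $N$ minima resolve a number of slices proportional to $N$.
Finally, we obtain the dispersion relation, the static structure factor and the quantum depletion inside the medium, with error bounds that are uniform in the wavevector.
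\end{abstract}

\maketitle

A laser beam in a defocusing medium behaves as a two-dimensional Bose gas whose time is the propagation distance \cite{carusotto,review}.
The initial state of this paraxial fluid can be shaped at will, and its final state can be imaged in amplitude and phase.
The intermediate times, however, lie inside the medium.
Since the beam is absorbed as it propagates, the interaction changes during this hidden evolution.

The Bogoliubov dispersion of such fluids was first obtained from phase and group velocities \cite{vocke,fontaine}, and a pump-probe scheme including losses was proposed for waveguides \cite{larre17}.
Piekarski \textit{et al.} \cite{bragg} then adapted the short Bragg pulses of atomic condensates \cite{shammass}.
They imprinted a weak phase grating, deduced the dispersion from the minima of the output contrast, and deduced the structure factor from its maxima.
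The method has since been applied to binary fluids \cite{binary}.
In these Bragg experiments each branch is fitted with a single nonlinear index, although the absorption reaches 50\% in Ref.~\cite{bragg}.

Several methods give access to the hidden evolution.
Numerical back-propagation recovers the field when the nonlinearity is already known \cite{barsi}.
In fibers, the power profile is estimated from the received field to first order in the nonlinearity \cite{sasai}.
Most recently, Schmidt and Floerchinger \cite{schmidt} reconstructed the history of an analogue universe by inverse scattering.
They use a linear dispersion, need the amplitude and phase of a continuous spectrum, and test the robustness numerically.

The closest mathematical result is the Hochstadt--Lieberman theorem: one spectrum determines a potential that is known on half of the interval \cite{hl,gs}.
It has been extended to Dirac operators \cite{horvath,delrio} and to quadratic pencils \cite{buterin}, and it is uniformly stable in the Schr\"odinger case \cite{bond}.
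Our equation is of Dirac type.
The stability theorems that we know for Dirac operators and pencils use the eigenvalues of both signs \cite{hryniv,gaidel}, whereas a Bragg experiment reaches only the positive ones.

In this Letter, we show that a defocus of the camera turns the measurement of Ref.~\cite{bragg} into a tomography of the fluid.
The positions of the minima then determine the whole interaction history, with the full Bogoliubov dispersion and to all orders in the interaction.
Our uniqueness argument adapts the classical one \cite{hl,gs,horvath}.
What is new, to our knowledge, is that the positive half of one spectrum suffices for a Lipschitz stable inversion, together with the exact threshold and the optimal orders of resolution.

We begin with the linear response of an absorbing fluid and with the defocused technique.
We next state the reconstruction theorem and evaluate the resolution.
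We end with the static structure factor.
The three theorems are proved in the appendices, and no experiment or simulation is reported.

\medskip

For $0<z<L$, the envelope of the field obeys
\begin{equation}
i\frac{\partial E}{\partial z}=\Big[-\frac{\nabla_\perp^2}{2k_0}+F(z,|E|^2)-i\frac{\alpha(z)}{2}\Big]E .
\label{nlse}
\end{equation}
Here $k_0$ is the optical wavevector and $\alpha$ is the linear absorption.
The real function $F=-k_0\Delta n$ may saturate with the intensity $I$ and may depend on the depth.
We perturb a plane wave $E_0(z)$ by writing $E=E_0[1+a(u+iv)\cos kx]$, with $u(z)$ and $v(z)$ real.
To first order in the modulation depth $a$,
\begin{equation}
u'=\eps v,\qquad v'=-[\eps+2\mu(z)]\,u ,
\label{bogo}
\end{equation}
where $\eps=k^2/2k_0$ and $\mu(z)=I\,\partial_IF$ is evaluated at $I=|E_0(z)|^2$.
The absorption acts only through the profile $\mu(z)$, which equals $k_0|\Delta n(z)|$ in a defocusing Kerr medium.
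At depth $z$, the Bogoliubov dispersion and the Feynman structure factor are
\begin{equation}
\Omega(k,z)=\sqrt{\eps[\eps+2\mu(z)]},\qquad S_0(k,z)=\frac{\eps}{\Omega(k,z)} .
\label{local}
\end{equation}

A short Bragg pulse is a pure phase grating, so that $u(0)=0$ and $v(0)=1$.
We image the plane $z=D=L+d$ instead of the exit face, with $d\ge0$.
(If the background index differs from one, $d$ is the geometric defocus multiplied by this index.)
Equation~\eqref{bogo} still holds behind the medium, with $\mu=0$.
The contrast is $2aU(k)|u(D)|$, where $U(k)$ describes the efficiency of the modulator and of the imaging system.
Its zeros depend neither on $a$ nor on $U$, provided $U\neq0$.

Writing $v+iu=Re^{i\theta}$, we have
\begin{equation}
\theta'=\eps+2\mu\sin^2\theta,\qquad\theta(0)=0 .
\label{prufer}
\end{equation}
The angle $\theta(D)$ increases strictly from $0$ to $\infty$ with $\eps$ (Appendix~\ref{appA}).
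The $n$th minimum, $n\ge1$, therefore lies at the unique value $\eps_n=k_n^2/2k_0$ for which $\theta(D)=n\pi$.
Since $\theta(D)=\theta(L)+\eps d$, the number of minima in the phonon regime grows linearly with $d$ and is no longer limited by the cell.

We assume only that $\mu$ belongs to the class $\K$ of real functions on $[0,L]$ such that
\begin{equation}
\sup|\mu|+\operatorname{Var}\mu\le M/L ,
\end{equation}
where $\operatorname{Var}$ is the total variation and $M$ is arbitrary.
Every bounded monotone profile belongs to such a class, and so does every piecewise smooth one.
The minima then satisfy
\begin{equation}
D\eps_n=n\pi-\Phi+\eta_n,\qquad\Phi=\int_0^L\mu\,dz ,
\label{eta}
\end{equation}
with $\eta_n=O(1/n)$.
The offset $\Phi$ gives the mean interaction, as does the large-$k$ shift of Ref.~\cite{bragg}.
The depth information is carried by the residuals $\eta_n$.
For two profiles, we denote differences by $\delta$ and define
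\begin{equation}
\|\delta\mu\|^2=\int_0^L(\delta\mu)^2dz,\qquad
\rho^2=\frac{(\delta\Phi)^2}{2}+\sum_{n\ge1}(\delta\eta_n)^2 .
\end{equation}

\begin{theorem}\label{main}
Let $d>L$ and $M>0$.
Two profiles of $\K$ whose minima coincide above some wavevector are equal almost everywhere.
Moreover, there is a constant $C$, depending only on $M$, $L$ and $d$, such that all pairs in $\K$ satisfy
\begin{equation}
C^{-1}\rho\le\|\delta\mu\|\le C\rho .
\label{lip}
\end{equation}
\end{theorem}

By Eq.~\eqref{local}, the minima thus fix the dispersion at every depth and at every wavevector.
For nonnegative profiles, $\Omega\ge\eps$ gives $|\delta\Omega(k,z)|\le|\delta\mu(z)|$.
If both profiles exceed $\mu_{\min}>0$, then
\begin{equation}
|\delta\ln\Omega|=|\delta\ln S_0|\le\frac{|\delta\mu(z)|}{2\mu_{\min}} .
\end{equation}
The mean-square relative error is therefore controlled by $\rho$, uniformly down to $k=0$.

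The role of the defocus is easiest to see for weak interactions.
To first order in $\mu$, one has $\eta_n=\int_0^L\mu\cos(2\pi nz/D)\,dz$.
These cosines are symmetric about $D/2$, so they resolve a medium that lies in the first half of $[0,D]$.
The first-order inversion is
\begin{equation}
\mu(z)\simeq\frac4D\Big[\frac\Phi2+\sum_{n\ge1}\eta_n\cos\frac{2\pi nz}{D}\Big],
\label{born}
\end{equation}
and $\|\delta\mu\|/\rho\to2/\sqrt D$ as $M\to0$.
This limit does not cover the runs of Ref.~\cite{bragg}, where $\Phi$ ranges from about 1 to 5.
Theorem~\ref{main} does, and its hypothesis is exact.

\begin{theorem}\label{sharp}
(a) If $d<L$, there are distinct smooth nonnegative profiles in $\K$ with the same contrast at every $k$.
For $d=0$, any profile and its mirror image $\mu(L-z)$ have the same contrast.

(b) If $d<L$, the bound $\|\delta\mu\|\le C\rho$ fails, for every $C$, in each neighborhood of each profile with $\sup|\mu|+\operatorname{Var}\mu<M/L$.

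(c) If $d=L$ and $M>\pi$, it fails in the same way near the uniform profile $\mu=\pi/L$.
\end{theorem}

Hence Eq.~\eqref{lip} holds for all $M$ if and only if $d>L$.
With the camera in focus, no analysis of the contrast can tell a decaying interaction from a growing one.
Case (c) is invisible in Eq.~\eqref{born}, which remains valid at $d=L$.
It corresponds to $|\Delta n|\simeq6\times10^{-6}$ in a 6.8~cm cell at 780~nm.

We now turn to the resolution.
A real aperture gives only the first $N$ minima, so that $\Phi$ is not directly known.
We extend functions by zero outside $[0,L]$ and set $\omega(f,h)=\sup_{|t|\le h}\|f(\cdot+t)-f\|_{L^2(\mathbb R)}$.

\begin{theorem}\label{finite}
Let $d>L$.
There are constants $C$ and $N_0$, depending only on $M$, $L$ and $d$, such that for $N\ge N_0$ all pairs in $\K$ satisfy
\begin{equation}
\|\delta\mu\|\le C\Big[\sum_{n\le N}(\delta\eps_n)^2\Big]^{1/2}+C\,\omega(\delta\mu,L/N).
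\label{fin}
\end{equation}
After enlarging these constants, the following holds.

(a) For profiles that are constant on $p$ equal slices, the last term can be dropped as soon as $N\ge N_0p$.
Fewer than $p$ minima never determine all such profiles.

(b) If each $\eps_n$ is known to within $\sigma$, any profile of $\K$ compatible with the first $N$ minima lies within $C(\sigma N^{1/2}+N^{-1/2})$ of the true one.
For small $\sigma$ and $N\sim1/(\sigma L)$, the error is $O(\sqrt\sigma)$.
No method achieves a better order on $\K$, even with all the minima.
\end{theorem}

Since $\eps_N\simeq N\pi/D$, part (a) gives a depth resolution proportional to $k_0/k_{\max}^2$.
The analogous scaling was found at first order for fibers \cite{sasai}.
In practice the profile is obtained by fitting the measured minima, and Eq.~\eqref{grad} gives the exact gradient for this fit.

As an illustration, take the values of Ref.~\cite{bragg}, $L=68$~mm and $k_{\max}=100$~mm$^{-1}$, with $d=80$~mm.
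The scan then contains about 29 minima instead of 13.
They are at least 1.7~mm$^{-1}$ apart near $k_{\max}$, to be compared with a scan step of 0.2~mm$^{-1}$.
The shortest half period in Eq.~\eqref{born} is $\pi k_0/k_{\max}^2\simeq2.5$~mm.
The beam must be much wider than the walk-off $k_{\max}D/k_0\simeq1.8$~mm.

Finally, we consider the static structure factor.
The function $S_0$ describes the ground state.
A laser entering the medium undergoes a quench, and its actual noise spectrum $S$ is different \cite{larre15,hung,steinhauer}.
In a uniform lossless medium, $S=1-(1-S_0^2)\sin^2\Omega z$.

We use the linearized quantum theory \cite{larre15}, with a coherent input and with absorption coupling each mode to vacuum.
Let $\mathcal A(z)$ be the $2\times2$ matrix of Eq.~\eqref{bogo}, and let $G(z,s)$ be its propagator from $s$ to $z$.
The covariance matrix of the two quadratures of a mode, normalized to the identity for vacuum, obeys
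$\Sigma'=\mathcal A\Sigma+\Sigma\mathcal A^{T}+\alpha(1-\Sigma)$.
With $T(z,s)=\exp(-\int_s^z\alpha)$, its solution is
\begin{align}
\Sigma(k,z)={}&T(z,0)\,(GG^{T})(z,0)\nonumber\\
&+\int_0^z\alpha(s)\,T(z,s)\,(GG^{T})(z,s)\,ds .
\label{cov}
\end{align}
The structure factor is $S=\Sigma_{11}$, and the quantum depletion of the mode is $\nu_k=(\operatorname{Tr}\Sigma-2)/4$.

The contrast in focus cannot determine $S$.
Without loss and to first order in $\mu$, Eq.~\eqref{cov} gives $S(k,L)=1-2\int_0^L\mu\sin[2\eps(L-z)]\,dz$.
A weak asymmetric profile and its mirror image thus have different noise spectra, but the same contrast by Theorem~\ref{sharp}(a).

The defocused minima do determine $S$ once $\alpha$ is known.
The symmetric part of $\mathcal A$ has norm $|\mu|$, so $\|G(z,s)\|\le\exp\int_s^z|\mu|$.
Duhamel's formula then gives $\|\delta G\|\le2e^{M}\int|\delta\mu|$.
The weights in Eq.~\eqref{cov} are nonnegative and sum to one.
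For two profiles with the same $\alpha$, it follows that
\begin{equation}
|\delta S|,\ |\delta\nu_k|\le4e^{2M}\!\int_0^L\!|\delta\mu|\,dz\le4e^{2M}\sqrt L\,C\rho
\end{equation}
at every $k$ and every $z$.
Theorem~\ref{finite} gives the corresponding bounds for a finite scan.

When the losses are negligible, the output noise can also be read from the minima without any inversion.
Let the grating be imaged at a distance $d'$ before the entrance, and let $\tilde G$ be the propagator from this plane to the camera plane.
The signal is $\tilde G_{12}$, and Eq.~\eqref{bogo} with $\mu=0$ gives $\partial_d\tilde G_{12}=\eps\tilde G_{22}$ and $\partial_{d'}\tilde G_{12}=\eps\tilde G_{11}$.
At a minimum, $\det\tilde G=1$ reduces to $\tilde G_{11}\tilde G_{22}=1$, and $S=\tilde G_{11}^2$.
Following the minimum at fixed $k$, we obtain
\begin{equation}
S(k,L+d)=-\Big(\frac{\partial d}{\partial d'}\Big)_{\rm minimum}.
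\label{slope}
\end{equation}
This is a phase-space version of the rule for longitudinal magnification in ray optics.
For each $k$, some $d'\in[0,\pi/\eps)$ places a minimum at $d=0$, so Eq.~\eqref{slope} gives the output structure factor at every wavevector.
It remains true if $\mu$ depends on $k$, as it does in a nonlocal medium.

\section{Conclusion}

We have shown that the minima of a defocused Bragg scan determine the whole interaction history of a paraxial fluid of light, where earlier Bragg measurements returned one effective index.
The inversion is Lipschitz stable at every interaction strength exactly when the defocus exceeds the length of the medium, and its resolution has the optimal order.
It yields the dispersion, the structure factor and the depletion at all depths.

The theorems assume a weak grating, a wide beam, a local interaction and an absorption independent of intensity.
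The constant in Eq.~\eqref{lip} comes from a compactness argument, and we have not estimated its growth with $M$.
We also leave open whether uniqueness alone survives at $d=L$.
Since Eq.~\eqref{bogo} also governs a uniform atomic condensate with a time-dependent coupling, the same results apply there, with the defocus replaced by a period of interaction-free evolution.

\appendix

\section{Response of the minima}\label{appA}

In the appendices we set $L=1$, and $C$ denotes constants that depend only on $M$ and $d$.
We write $\phi(z)=\int_0^z\mu$, $\Theta=\eps z+\phi$ and $w_\pm=v\pm iu$.
The solutions of Eq.~\eqref{bogo} are entire functions of $\eps$.

\begin{lemma}\label{asym}
For $\mu\in\K$, $0\le z\le D$ and complex $\eps$, with $\tau=|\operatorname{Im}\eps|$,
\begin{equation}
|w_\pm-e^{\pm i\Theta}|\le\frac{Ce^{\tau z}}{1+|\eps|}.
\end{equation}
\end{lemma}

\textit{Proof.}
Equation~\eqref{bogo} reads $w_\pm'=\pm i(\eps+\mu)w_\pm\mp i\mu w_\mp$, so
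\begin{equation}
w_\pm=e^{\pm i\Theta}\mp i\int_0^ze^{\pm i[\Theta(z)-\Theta(s)]}\mu(s)w_\mp(s)\,ds .
\end{equation}
Gronwall's inequality gives $|w_\pm|\le e^{M+\tau z}$, which settles the case $|\eps|\le1$.
For $|\eps|>1$, set $q(s)=e^{i\eps s}w_-(s)$, so that $q'=i\mu e^{i\eps s}(w_+-w_-)$.
The integral for $w_+$ is
\[
e^{i\phi(z)}\int_0^ze^{i\eps(z-2s)}\,\mu e^{-i\phi}\,q\,ds .
\]
We integrate the first exponential by parts, which produces a factor $1/(2\eps)$.
The function $\mu e^{-i\phi}$ has supremum and variation at most $C$ on $[0,D]$.
Both $|e^{i\eps(z-2s)}q|$ and $|e^{i\eps(z-2s)}q'|$ are at most $Ce^{\tau(z-s)}e^{\tau s}$.
The integral is therefore at most $Ce^{\tau z}/|\eps|$.
The proof for $w_-$ is the same. $\square$

For real $\eps\ge0$, we have $(\theta-\Theta)'=-\mu\cos2\theta$ and $(\ln R)'=-\mu\sin2\theta$.
Hence $|\theta-\Theta|\le M$ and $|\ln R|\le M$.
Lemma~\ref{asym} and continuity in $z$ improve these bounds to
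\begin{equation}
|\theta-\Theta|+|R-1|\le C/(1+\eps).
\label{angle}
\end{equation}
Denote by a dot the derivative under a variation of $\eps$ and $\mu$.
Equation~\eqref{bogo} gives $(v\dot u-u\dot v)'=\dot\eps R^2+2\dot\mu u^2$, that is,
\begin{equation}
R(D)^2\,\dot\theta(D)=\dot\eps\int_0^DR^2dz+2\int_0^1\dot\mu\,u^2dz .
\end{equation}
Thus $\theta(D)$ is strictly increasing in $\eps$.
It vanishes at $\eps=0$, where $u\equiv0$, and it is unbounded.
At $\eps=\eps_n$, the bound $|\theta-\Theta|\le M$ gives $|D\eps_n-n\pi|\le2M$, and Eq.~\eqref{angle} then gives $|\eta_n|\le C/n$.

Let $u_n$ and $R_n$ be the values of $u$ and $R$ at $\eps_n$.
Along a path $\mu+tf$, the implicit function theorem gives
\begin{equation}
\frac{d\eps_n}{dt}=-\frac{2\int_0^1fu_n^2\,dz}{\int_0^DR_n^2\,dz}.
\label{grad}
\end{equation}
Since $\K$ is convex, it follows that
\begin{equation}
|\delta\eps_n|\le C\int_0^1|\delta\mu|\,dz\quad\text{for all }n.
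\label{l1}
\end{equation}

Let $X(\mu)=(\Phi/\sqrt2,\eta_1,\eta_2,\dots)\in\ell^2$, so that $\rho=\|\delta X\|$.
Its componentwise derivative $J_\mu$, acting on real $f\in L^2(0,1)$, is given by $(J_\mu f)_0=\int f/\sqrt2$ and
\begin{equation}
(J_\mu f)_n=\int_0^1f\,\Big[1-\frac{2Du_n^2}{\int_0^DR_n^2}\Big]dz .
\end{equation}
With $\mu_t=\mu_2+t\,\delta\mu$ and $\delta\mu=\mu_1-\mu_2$, we have
\begin{equation}
\delta X=\int_0^1J_{\mu_t}\delta\mu\,dt .
\label{mean}
\end{equation}

\begin{lemma}\label{split}
Let $\chi=2\phi-2\Phi z/D$.
For $n\ge1$, $(J_\mu f)_n=(A_\mu f)_n+(B_\mu f)_n$, where
\begin{equation}
(A_\mu f)_n=\int_0^1f\cos\Big(\frac{2\pi nz}{D}+\chi\Big)dz
\end{equation}
and $|(B_\mu f)_n|\le C\|f\|/n$.
In particular $B_\mu$ is compact and $\|J_\mu\|\le C$.
The map $\mu\mapsto J_\mu$ is continuous from $\K$, with the $L^2$ distance, to the operator norm.
\end{lemma}

\textit{Proof.}
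By Eq.~\eqref{angle}, $\int_0^DR_n^2=D+O(1/n)$ and $2u_n^2=1-\cos(2\eps_nz+2\phi)+O(1/n)$.
Equation~\eqref{eta} gives $2\eps_nz+2\phi=2\pi nz/D+\chi+O(1/n)$, which proves the decomposition.
Bessel's inequality on $[0,D]$, applied to $fe^{i\chi}$, bounds $A_\mu$.
It also bounds the difference of two such operators by $C\sup|\delta\chi|\le C\|\delta\mu\|$.
Each row of $B_\mu$ is continuous in $\mu$, by Eq.~\eqref{l1} and Gronwall's inequality.
The rows $n>K$ together have norm at most $C/\sqrt K$, uniformly in $\mu$, so $B_\mu$ is continuous as well. $\square$

\section{Proof of Theorem \ref{main}}\label{appB}

Here $D>2$.
We first need the completeness of products of solutions, an idea that goes back to Borg \cite{borg}.
We use the following consequence of the Cartwright--Levinson theorem (Ref.~\cite{levin}, Lecture 17).
An entire function $H\not\equiv0$ with $|H(\eps)|\le Ce^{2|\operatorname{Im}\eps|}$ has at most $2r/\pi+o(r)$ zeros in $(0,r)$.

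\begin{lemma}\label{complete}
Let $u^{(1)}$ and $u^{(2)}$ correspond to $\mu_1,\mu_2\in\K$, which may be equal, and let $f\in L^2(0,1)$ be real.
If $H(\eps)=2\int_0^1fu^{(1)}u^{(2)}dz$ vanishes at all but finitely many minima of $\mu_1$, then $f=0$.
\end{lemma}

\textit{Proof.}
Lemma~\ref{asym} gives the required growth bound on $H$.
The minima have density $D/\pi>2/\pi$, so $H\equiv0$.
With $\psi=\phi_1+\phi_2$, the same lemma gives
\[
2u^{(1)}u^{(2)}=\cos(\phi_1-\phi_2)-\cos(2\eps z+\psi)+r ,
\]
where $|r|\le Ce^{2\tau z}/|\eps|$.
Letting $\eps\to+\infty$, the Riemann--Lebesgue lemma shows that $\int f\cos(\phi_1-\phi_2)=0$.
Hence, for all $\eps$,
\begin{equation}
\int_0^1f\cos(2\eps z+\psi)\,dz=\int_0^1fr\,dz .
\end{equation}
Take $\eps=\xi+i\tau$ with $\tau>0$, and integrate the squared modulus over $\xi\in\mathbb R$.
The two exponentials in the cosine give Fourier transforms of functions supported in $[0,1]$ and $[-1,0]$, which are orthogonal.
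Plancherel's identity on the left and the Cauchy--Schwarz inequality on the right give
\[
\frac\pi4\int_0^1f^2\,(e^{4\tau z}+e^{-4\tau z})\,dz\le\frac{\pi C^2}{\tau}\int_0^1f^2e^{4\tau z}dz .
\]
Choosing $\tau>4C^2$ forces $f=0$. $\square$

\textit{Uniqueness.}
The Wronskian $W=u^{(1)}v^{(2)}-u^{(2)}v^{(1)}$ satisfies $W(0)=0$ and $W'=2\,\delta\mu\,u^{(1)}u^{(2)}$.
At a common minimum, $W(D)=0$.
Lemma~\ref{complete} with $f=\delta\mu$ gives $\delta\mu=0$.

\textit{Lower bound on $J_\mu$.}
If $J_\mu f=0$, then $\int f=0$ and $\int fu_n^2=0$ for all $n$, so $f=0$ by Lemma~\ref{complete}.
Suppose now that $\|f_j\|=1$ and $J_\mu f_j\to0$.
By injectivity, every weak limit point of $(f_j)$ is zero, so $f_j\to0$ weakly.
Then $B_\mu f_j\to0$, and hence $A_\mu f_j\to0$.

View $[-1,1]$ as an arc of the circle $\mathbb R/D\mathbb Z$.
Extend $f_j$ evenly to this arc and by zero elsewhere.
Extend $\chi$ oddly to the arc, which preserves continuity because $\chi(0)=0$.
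Since $D>2$, the arc leaves a gap, across which we interpolate $\chi$ linearly.
The function $b=e^{i\chi}$ is then continuous on the circle, and
\[
(A_\mu f_j)_n=\frac12\oint bf_j\,e^{2\pi inz/D}dz .
\]
Let $P$ be the orthogonal projection on the span of the $e^{-2\pi inz/D}$, $n\ge1$.
We have shown that $P(bf_j)\to0$.

The commutator of $P$ with a trigonometric polynomial has finite rank.
By uniform approximation, $[P,b]$ is compact, a classical fact for Toeplitz operators.
Therefore $bPf_j\to0$, and $Pf_j\to0$ because $|b|=1$.
As $f_j$ is real, its Fourier coefficients of opposite indices are complex conjugates, and its mean tends to zero.
So $\|f_j\|\to0$, a contradiction.
This is the step where reality replaces the missing negative eigenvalues.
We conclude that $\|J_\mu f\|\ge c_\mu\|f\|$ for some $c_\mu>0$.

\textit{Global estimate.}
The inequality $\rho\le C\|\delta\mu\|$ follows from Eq.~\eqref{mean} and Lemma~\ref{split}.
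For the converse we use a compactness argument in the manner of Refs.~\cite{bourgeois,alberti}.
Suppose that $\rho/\|\delta\mu\|\to0$ along a sequence of pairs.
By Helly's theorem $\K$ is compact in $L^2$, so we may assume that both members converge.
Since $\rho\to0$ and $X$ is continuous, the two limits have the same minima.
They are thus equal to one profile $\mu$.
By Lemma~\ref{split}, $\int_0^1J_{\mu_t}dt\to J_\mu$ in norm.
Equation~\eqref{mean} then gives $\rho\ge[c_\mu-o(1)]\|\delta\mu\|$, a contradiction. $\square$

For $\mu=0$, both $\chi$ and $B_\mu$ vanish, and Parseval's identity gives $\|J_0f\|^2=D\|f\|^2/4$.
Together with the continuity of $J_\mu$, this proves Eq.~\eqref{born} and the limit $2/\sqrt D$.

\section{Proof of Theorem \ref{sharp}}\label{appC}

(a) The function $u$ solves $u''+\eps(\eps+2\mu)u=0$ with $u(0)=0$ and $u'(0)=\eps$.
Let $\tilde u$ be the corresponding solution for the profile $\mu(D-z)$.
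Then $y(z)=\tilde u(D-z)$ solves the same equation as $u$.
The constant $uy'-u'y$ equals $-\eps\tilde u(D)$ at $z=0$ and $-\eps u(D)$ at $z=D$, so the two contrasts agree.
The reflection $z\mapsto D-z$ maps $[d,1]$ to itself.
Any small, smooth, nonnegative bump in $(d,1)$ that is not symmetric about $D/2$ therefore gives an example.
For $d=0$ this interval is the whole medium.

For (b) and (c), it suffices to show that $\inf\|J_\mu f\|/\|f\|=0$.
Indeed, $f$ may be taken smooth because $J_\mu$ is bounded.
Then $\mu+tf\in\K$ for small $t$, and Eq.~\eqref{mean} shows that $\rho/\|tf\|\to\|J_\mu f\|/\|f\|$ as $t\to0$.

(b) Take a smooth real $g\ne0$, supported in $(d,1)$, with $g(D-z)=-g(z)$.
Set $f_j=g\cos(2\pi jz/D+\chi)$.
Then $f_j\to0$ weakly and $\|f_j\|^2\to\|g\|^2/2$.
Moreover,
\begin{align*}
2(A_\mu f_j)_n={}&\int g\cos\frac{2\pi(n-j)z}{D}\,dz\\
&+\int g\cos\Big(\frac{2\pi(n+j)z}{D}+2\chi\Big)dz .
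\end{align*}
The first integral vanishes by symmetry about $D/2$.
The second is a tail of the Fourier coefficients of $ge^{2i\chi}$, so it tends to zero in $\ell^2$.
Since $B_\mu f_j\to0$ and $\int f_j\to0$, we get $J_\mu f_j\to0$.

(c) Let $D=2$ and $\mu=\pi$.
On $[0,1]$ we have $u_n=(\eps_n/\Omega_n)\sin\Omega_nz$, with $\Omega_n^2=\eps_n(\eps_n+2\pi)$.
Equation~\eqref{eta} gives $2\Omega_n=(n+1)\pi+O(1/n)$.
Define an operator $Q$ on the cosine basis of $L^2(0,1)$ by
\begin{gather*}
Q1=1,\qquad Q\cos\pi z=0,\\
Q\cos[(n+1)\pi z]=\cos2\Omega_nz\qquad(n\ge1).
\end{gather*}
It differs from the identity by a Hilbert--Schmidt operator, and it has a kernel.
By the Fredholm alternative, some $f\ne0$ is orthogonal to its range.
For this $f$, $\int f=0$ and $\int fu_n^2=0$ for all $n$, so $J_\mu f=0$. $\square$

\section{Proof of Theorem \ref{finite}}\label{appD}

Let $f=\delta\mu$, and set
\[
\mathcal E^2=\sum_{n\le N}(\delta\eps_n)^2,\qquad
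\mathcal T^2=\sum_{n>N/2}(\delta\eta_n)^2 .
\]
We square the identity $\delta\Phi=\delta\eta_n-D\,\delta\eps_n$ and sum over $N/2<n\le N$.
This gives $N(\delta\Phi)^2\le C(\mathcal E^2+\mathcal T^2)$.
The same identity then bounds $\sum_{n\le N}(\delta\eta_n)^2$, so that $\rho\le C(\mathcal E+\mathcal T)$.

To bound $\mathcal T$, take any profile of $\K$ and put $g=fe^{i\chi}$.
Then $(A_\mu f)_n=\operatorname{Re}\hat g_n$, where $\hat g_n=\int ge^{2\pi inz/D}dz$.
For $0\le t\le1/N$, Parseval's identity on the circle gives
\[
\frac1D\sum_{n\in\mathbb Z}|\hat g_n|^2\,|e^{2\pi int/D}-1|^2=\|g(\cdot+t)-g\|^2 .
\]
Since $\chi$ is Lipschitz, the norm on the right is at most $\omega(f,1/N)+C\|f\|/N$.
For $n>N/2$, the average of $|e^{2\pi int/D}-1|^2$ over $t\in[0,1/N]$ is bounded below by a positive constant.
This controls the rows $n>N/2$ of $A_\mu f$.
Those of $B_\mu f$ have norm at most $C\|f\|/\sqrt N$.
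Equation~\eqref{mean} therefore gives
\begin{equation}
\mathcal T\le C\,\omega(f,1/N)+C\|f\|/\sqrt N .
\end{equation}
By Theorem~\ref{main}, $\|f\|\le C[\mathcal E+\omega(f,1/N)+\|f\|/\sqrt N]$.
For $N\ge N_0$ the last term is absorbed on the left, which proves Eq.~\eqref{fin}.

(a) Let $f$ take the values $f_1,\dots,f_p$ on the slices, so that $\|f\|^2=\sum f_i^2/p$.
For $|t|\le1/p$, the quantity $\|f(\cdot+t)-f\|^2$ is $|t|$ times the sum of the squared jumps, and is at most $4p|t|\,\|f\|^2$.
Thus $\omega(f,1/N)\le2\sqrt{p/N}\,\|f\|$, which is absorbed when $N/p$ exceeds a constant.
If $N<p$, the minima define a continuous map from an open subset of $\mathbb R^p$ to $\mathbb R^N$.
It is not injective, by the Borsuk--Ulam theorem.

(b) Two compatible profiles have $\mathcal E\le2\sigma\sqrt N$.
Their difference, extended by zero, has oscillation and variation at most $4M$.
Hence $\omega(f,1/N)^2\le16M^2/N$, and the upper bound follows from Eq.~\eqref{fin}.

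For the lower bound, compare $\mu_1=0$ with the profile $\mu_2$ equal to $M/3$ on an interval of length $c\sigma$ and to zero elsewhere.
For a small enough constant $c$, Eq.~\eqref{l1} shows that all their minima agree to within $\sigma$.
The same data are then compatible with both profiles, while $\|\delta\mu\|=M\sqrt{c\sigma}/3$.
Any estimate is wrong by at least half this distance for one of them. $\square$

\end{document}
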